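\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\crn}{\mathrm{cr}}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\title{A short proof that graphs with two crossings are $5$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-choosable if it has a proper coloring from every assignment of
lists of $k$ colors to its vertices. Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski,
and independently Campos and Havet, extended Thomassen's theorem on the
$5$-choosability of planar graphs to graphs with at most two crossings.
We give a short proof of their result. Once separating triangles are excluded,
a leftmost shortest path can be colored greedily so that Thomassen's theorem
colors the rest.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple. We write $V(G)$ for the vertex set of
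$G$ and $G[S]$ for the subgraph induced by $S$. The \emph{crossing number}
$\crn(G)$ is the least number of crossings over all drawings of $G$ in the plane.
As is well known, in a drawing that attains this number, any two crossing edges
have four distinct ends. The \emph{faces} of a drawing are the components of its
complement in the plane.

A \emph{list assignment} $L$ gives each vertex $v$ a set $L(v)$ of colors, and it
is a \emph{$k$-list assignment} if all these sets have size at least $k$.
An \emph{$L$-coloring} is a proper coloring in which each vertex receives a color
from its own list. A graph is \emph{$k$-choosable} if it has an $L$-coloring for
every $k$-list assignment $L$.

These notions go back to Vizing~\cite{Viz} and to Erd\H{o}s, Rubin and
Taylor~\cite{ERT}. Thomassen~\cite{Tho} proved that planar graphs are
$5$-choosable, and Voigt~\cite{Voi} showed that four colors per list do not
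suffice. Erman et al.~\cite{EHLP} observed that Thomassen's result survives one
crossing and asked about two. Their question was answered by Dvo\v{r}\'ak,
Lidick\'y and \v{S}krekovski~\cite{DLS} and, independently, by Campos and
Havet~\cite{CH}.

\begin{theorem}[\cite{CH,DLS}]\label{thm-main}
If $\crn(G)\le 2$, then $G$ is $5$-choosable.
\end{theorem}

The bound is sharp because $\crn(K_6)=3$. Dvo\v{r}\'ak, Lidick\'y and
Mohar~\cite{DLM} later showed that any number of crossings can be allowed if
they are at pairwise distance at least $15$.

The proofs in \cite{DLS} and \cite{CH} are the only proofs of
Theorem~\ref{thm-main} that we know of. Both color and delete a path so that
every neighbor of the path keeps three colors, and then apply Thomassen's
theorem. Axenovich, Hutchinson and Lastrina~\cite{AHL} used the same technique
for precoloring extension in planar graphs. The difficulty is that a shortest
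path has to be prolonged by one vertex to destroy a crossing, and then several
neighbors may need protection at the same time. To deal with this, both proofs
exclude vertices of small degree and certain separating $4$-cycles, and analyze
the lists near an end of the path case by case.

The purpose of this note is to remove that analysis. We keep the framework
of~\cite{DLS}: the statement about a precolored triangle
(Theorem~\ref{thm-triangle}), the replacement of a crossing by such a triangle,
Observation~\ref{obs-delete}, and the rule for protecting one neighbor of the
path. Claims~\ref{cl-disjoint}--\ref{cl-local} also have close counterparts
there. The new ingredient is the choice of the path in Claim~\ref{cl-path}.
Borrowing a familiar device from planar graph algorithms, we always take a
leftmost step towards the crossing. We can then choose the last edge so that no
step has more than one neighbor to protect, and a single greedy pass colors the
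path. Separating triangles, with or without a crossed edge, are the only
separations we need to exclude, and Thomassen's theorem is the only coloring
result we use.

\section{$5$-choosability via a leftmost shortest path}

We need Thomassen's theorem in its precoloring form.

\begin{theorem}[Thomassen~\cite{Tho}]\label{thm-thom}
Let $x$ and $y$ be adjacent vertices of a plane graph $H$, both incident with a
face $F$. Suppose that $L(x)$ and $L(y)$ are distinct lists of size one, that the
other vertices incident with $F$ have lists of size at least three, and that all
remaining vertices have lists of size at least five. Then $H$ has an
$L$-coloring.
\end{theorem}

The usual statement asks for the edge $xy$ itself to be incident with $F$. If it
is not, join $x$ to $y$ by an arc in $F$. The arc and the edge form a closed
curve that cuts $H$ into two plane graphs sharing only $xy$, and the usual
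statement applies to each of them.

\begin{observation}\label{obs-delete}
Let $G$ be a graph drawn in the plane, $L$ a $5$-list assignment, and $T$ a
triangle in $G$. Let $S\subseteq V(G)$ induce a connected subgraph and contain
exactly one vertex of $T$ and an end of every crossed edge. An $L$-coloring of
$G[S\cup V(T)]$ extends to an $L$-coloring of $G$ if every vertex outside
$S\cup V(T)$ is \emph{safe}, that is, if at least three colors of its list appear
on none of its neighbors in $S$. This condition always holds when $|S|\le 2$.
\end{observation}

\begin{proof}
No edge of $G-S$ is crossed. Hence $G-S$ is a plane graph, and the connected set
formed by $S$ and the interiors of the edges incident with $S$ lies in a single
face of $G-S$. This face is incident with all neighbors of $S$, including the two
vertices $x,y$ of $T-S$. Reduce the lists of $x$ and $y$ to their given colors,
remove from every other list the colors of the neighbors in $S$, and apply
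Theorem~\ref{thm-thom}.
\end{proof}

As in~\cite{DLS}, we trade one of the crossings for a precolored triangle.

\begin{theorem}\label{thm-triangle}
Let $G$ be a graph with $\crn(G)\le 1$, let $L$ be a $5$-list assignment, and let
$T$ be a triangle in $G$. Every $L$-coloring of $T$ extends to an $L$-coloring
of $G$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}, assuming Theorem~\ref{thm-triangle}]
Let $L$ be a $5$-list assignment of $G$. By Theorem~\ref{thm-thom} we may assume
that $G$ is not planar. In a drawing with $\crn(G)$ crossings, let the edges
$xx'$ and $yy'$ cross at a point $v$, and make $v$ a vertex. At most one crossing
remains, so we can name the ends so that $vx$ and $vy$ are uncrossed. If the edge
$xy$ is missing, draw it alongside the path $xvy$. The resulting graph $G'$ has
at most one crossing and contains the triangle $vxy$.

Color $x$ and $y$ with distinct colors $\alpha\in L(x)$ and $\beta\in L(y)$.
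Color $v$ with a new color $\gamma$, and give it any list of size five containing
$\gamma$. Change the lists of $x'$ and $y'$ to
$(L(x')\setminus\{\alpha\})\cup\{\gamma\}$ and
$(L(y')\setminus\{\beta\})\cup\{\gamma\}$. By Theorem~\ref{thm-triangle}, the
coloring extends to $G'$. As $x'$ and $y'$ are adjacent to $v$, their colors lie
in $L(x')\setminus\{\alpha\}$ and $L(y')\setminus\{\beta\}$, respectively. Thus
we have an $L$-coloring of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-triangle}]
Take a counterexample with as few vertices as possible, and let $\psi$ be an
$L$-coloring of $T$ that does not extend. Observation~\ref{obs-delete} with
$|S|=1$ shows that $G$ is not planar. Draw $G$ with one crossing, between the
edges $v_1v_3$ and $v_2v_4$, and put $X=\{v_1,v_2,v_3,v_4\}$. By adding or
redrawing edges, we may assume that $G$ is connected and that $v_1v_2$, $v_2v_3$,
$v_3v_4$ and $v_4v_1$ are uncrossed edges, each of which bounds a face together
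with two halves of the crossed edges. We call these four edges \emph{rim edges}.
Note that each rim edge contains an end of both crossed edges.

\begin{claim}\label{cl-disjoint}
No vertex of $T$ lies in $X$.
\end{claim}

\begin{proof}
Otherwise, since $|X|>|V(T)|$, some rim edge $ab$ has $a\in V(T)$ and
$b\notin V(T)$. Give $b$ a color from its list that is not used on $T$, and apply
Observation~\ref{obs-delete} with $S=\{a,b\}$.
\end{proof}

Every triangle of $G$, even one with a crossed edge, is drawn as a simple closed
curve. We call it \emph{separating} if both open regions that it bounds contain
vertices.

\begin{claim}\label{cl-separating}
No triangle of $G$ is separating.
\end{claim}

\begin{proof}
Suppose that $C$ is a separating triangle. The edges of $T$ are uncrossed by
Claim~\ref{cl-disjoint}, so one of the two regions of $C$ contains no vertex
of $T$. Let $I$ be the set of vertices in this region. By minimality, $\psi$
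extends to $G-I$. If $C$ is uncrossed, then no edge joins $I$ to the other
region, and we finish the coloring by applying minimality to $G[I\cup V(C)]$ and
the triangle $C$.

So we may assume that $v_1v_3$ is an edge of $C$. The triangles $v_1v_2v_3$ and
$v_1v_4v_3$ are not separating, hence $v_2$ and $v_4$ are not on $C$. They lie in
different regions, say $v_2\in I$, and $v_2v_4$ is the only edge joining the two
regions. We finish the coloring by applying Observation~\ref{obs-delete} to
$G[I\cup V(C)\cup\{v_4\}]$, the triangle $C$, and $S=\{v_1,v_4\}$.
\end{proof}

\begin{claim}\label{cl-local}
The following hold.
\begin{itemize}
\item[\rm(a)] Every triangle with no crossed edge bounds a face.
\item[\rm(b)] No vertex outside $X$ is adjacent to both ends of a crossed edge.
\item[\rm(c)] The ends of a rim edge have at most one common neighbor outside $X$.
\end{itemize}
\end{claim}

\begin{proof}
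Part (a) follows from Claim~\ref{cl-separating}, as $G$ is simple. A vertex
violating (b) would give a triangle separating the ends of the other crossed
edge. In (c), each such neighbor forms a face with the rim edge by (a), but one
of the two faces at a rim edge has the crossing on its boundary.
\end{proof}

Let $d(v)$ denote the distance from a vertex $v$ to $X$, and let $k$ be the
minimum of $d$ on $V(T)$. By Claim~\ref{cl-disjoint}, $k\ge 1$.

\begin{claim}\label{cl-path}
There is a path $P=p_kp_{k-1}\ldots p_0q$ such that $p_k\in V(T)$, $d(p_i)=i$ for
all $i$, $p_0q$ is a rim edge, and
\begin{itemize}
\item[\rm(i)] for $2\le i\le k$, the vertices $p_i$ and $p_{i-1}$ have at most
one common neighbor $v$ with $d(v)=i-1$;
\item[\rm(ii)] $p_1$ has no neighbor in $X\setminus\{p_0,q\}$;
\item[\rm(iii)] if $k\ge 2$, then no vertex is adjacent to all of $p_2$, $p_1$
and $q$;
\item[\rm(iv)] if $q$ has a neighbor in $T$, then $q$ is adjacent to $p_1$.
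\end{itemize}
\end{claim}

\begin{proof}
By Claim~\ref{cl-local}(b), a vertex outside $X$ has at most two neighbors
in $X$, and if it has two, then they are the ends of a rim edge.

Suppose first that $k=1$. If some vertex of $T$ has two neighbors in $X$, call it
$p_1$ and call these neighbors $p_0$ and $q$. Otherwise at least one and at most
three vertices of $X$ have a neighbor in $T$, so there is a rim edge $p_0q$ such
that $p_0$ has a neighbor $p_1$ in $T$ and $q$ has none. In both cases (ii) and
(iv) hold, while (i) and (iii) are vacuous.

Now let $k\ge 2$, so that (iv) is vacuous. Start at any $p_k\in V(T)$ with
$d(p_k)=k$. For $i=k,\ldots,2$, the vertex $p_i$ has a neighbor with $d=i-1$. It
also has a neighbor with $d\ge i$, namely $p_{i+1}$, or another vertex of $T$ if
$i=k$. So we can choose $p_{i-1}$ to be a neighbor with $d=i-1$ that immediately
follows a neighbor with $d\ge i$ in the clockwise order around $p_i$. Since
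$p_i,p_{i-1}\notin X$, every triangle containing the edge $p_ip_{i-1}$ is
uncrossed, and it bounds a face by Claim~\ref{cl-local}(a). Hence a common
neighbor of $p_i$ and $p_{i-1}$ comes immediately before or after $p_{i-1}$
around $p_i$. Only the latter can have $d=i-1$, which proves (i).

It remains to choose $p_0$ and $q$. There are two rim edges at each vertex
of $X$. If $p_1$ has exactly one neighbor in $X$, call it $p_0$, and take the
other ends of the two rim edges at $p_0$ as the candidates for $q$. If $p_1$ has
two neighbors in $X$, take these as the candidates for $q$; the one not chosen
will be $p_0$. Either choice of $q$ satisfies (ii). By (i), at most one common
neighbor $y$ of $p_2$ and $p_1$ has a neighbor in $X$, and $y\notin X$. This
vertex is not adjacent to both candidates, by Claim~\ref{cl-local}(b) in the
first case and by Claim~\ref{cl-local}(c) in the second. Thus one of the
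candidates satisfies (iii).
\end{proof}

Let $S=V(P)$, ordered from $p_k$ to $q$. Note that $S\cap V(T)=\{p_k\}$. We say
that $s\in S$ \emph{threatens} a vertex $v\notin S\cup V(T)$ if $v$ is adjacent
to $s$ and to at least two earlier vertices of $S$.

\begin{claim}\label{cl-threat}
Each $s\in S$ threatens at most one vertex. If it threatens one, then $s$ has no
neighbor in $T$ and only one earlier neighbor in $S$.
\end{claim}

\begin{proof}
Suppose that $p_j$ threatens $v$. Then $d(v)\le j+1$, so the two earlier
neighbors of $v$ must be $p_{j+1}$ and $p_{j+2}$, and $d(v)=j+1$. By (i), $v$ is
unique. Moreover $d(p_j)=j\le k-2$, so $p_j$ has no neighbor in $T$, and its only
earlier neighbor is $p_{j+1}$.

Suppose that $q$ threatens $v$. Then $d(v)\le 1$, so $v$ is not adjacent to any
$p_i$ with $i\ge 3$. By (iii), $v$ is adjacent to $p_0$ and to one of $p_1$ and
$p_2$. By (ii) and $d(p_2)=2$, it follows that $v\notin X$. So $v$ is the unique
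common neighbor of $p_0$ and $q$ outside $X$, by Claim~\ref{cl-local}(c). As
$v\ne p_1$, the vertex $q$ is not adjacent to $p_1$. Hence its only earlier
neighbor is $p_0$, and by (iv) it has no neighbor in $T$.
\end{proof}

We now extend $\psi$ to $p_{k-1},\ldots,p_0,q$, in this order, keeping every
vertex outside $S\cup V(T)$ safe with respect to the colored part of $S$. This
holds at the start, when $p_k$ is the only colored vertex of $S$. Let $s$ be the
next vertex. A vertex that $s$ does not threaten stays safe whatever color $s$
receives, since it either is not adjacent to $s$ or will have at most two colored
neighbors in $S$.

If $s$ threatens no vertex, give it any color of $L(s)$ not used on its
neighbors. This is possible because its colored neighbors lie in
$V(T)\cup\{p_{j+1}\}$ if $s=p_j$, and in $V(T)\cup\{p_0\}$ or in $\{p_1,p_0\}$ if
$s=q$. If $s$ threatens a vertex $v$, reserve three colors of $L(v)$ that are not
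used on the neighbors of $v$ in $S$. By Claim~\ref{cl-threat}, $s$ threatens no
other vertex and has just one colored neighbor. Since $|L(s)|\ge 5$, we can give
$s$ a color different from the color of this neighbor and from the three reserved
colors, and $v$ stays safe.

Finally, $S$ contains the rim edge $p_0q$, and hence an end of each crossed edge.
By Observation~\ref{obs-delete}, the coloring extends to $G$, contrary to the
choice of $\psi$.
\end{proof}

\end{document}
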